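\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Closed braids and skein modules of Dehn-fillings]
{Closed braids and Dehn-fillings with finite dimensional skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detcherry showed that if the Kauffman bracket skein module of a knot complement is finitely generated over $\QQ(A)[m]$, where $m$ is the meridian, then almost all Dehn-fillings of the knot have finite dimensional skein modules. We give a one-page proof, directly from the Kauffman relations, which applies to every slope. The only skein computation it needs is the leading term of a closed braid in a solid torus.
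\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Kauffman bracket skein module, due to Przytycki \cite{Prz91} and Turaev \cite{Tur88}, carries the bracket calculus from $S^3$ to any compact oriented $3$-manifold $M$. We work over $\QQ(A)$, so that it is the vector space
$$S(M)=\mathrm{Span}_{\QQ(A)}(\textrm{banded links in } M)/_{\textrm{isotopy, K1, K2}}.$$
The empty link is allowed, and the relations are
$$\textrm{K1:}\quad L_{\times}=A\,L_0+A^{-1}L_{\infty},\qquad\qquad
\textrm{K2:}\quad L\sqcup\bigcirc=(-A^2-A^{-2})\,L,$$
where $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$.

Witten conjectured that $S(M)$ has finite dimension whenever $M$ is closed (see \cite{Car17}). Early evidence came from lens spaces and $S^1\times S^2$ \cite{HP93,HP95}, and the first hyperbolic cases were found by Detcherry \cite{Det21}. Write $E_K$ for the exterior of a knot $K\subset S^3$ and $E_K(r)$ for its Dehn-filling of slope $r$. The next two statements are Theorems 1.2 and 1.3 of \cite{Det21}, except that finitely many slopes are left out there.

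\begin{theorem}\label{thm:examples}
If $K$ is a two-bridge knot or a torus knot, then $S(E_K(r))$ is finite dimensional for every slope $r$.
\end{theorem}

Curves on $\partial E_K$ act on $S(E_K)$ by stacking. In particular the meridian $m$ turns $S(E_K)$ into a $\QQ(A)[m]$-module. As recorded in \cite{Det21}, this module is finitely generated for two-bridge knots by work of L\^e \cite{Le06}, and for torus knots by work of March\'e \cite{Mar10}. Theorem \ref{thm:examples} is therefore a consequence of the main theorem:

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a knot such that $S(E_K)$ is a finitely generated $\QQ(A)[m]$-module. Then $S(E_K(r))$ is finite dimensional for every $r\in\QQ\cup\{\infty\}$.
\end{theorem}

Our contribution is a short proof of Theorem \ref{thm:main}. The hypothesis gives, for each $f\in S(E_K)$, a linear relation between the skeins $m^il^j\cdot f$, where $l$ is a second boundary curve. Seen from the filling solid torus, every monomial $m^il^j$ is a closed braid, and it remains one after adding $n$ copies of the core. The leading coefficient of a closed braid is read off from its writhe. This is enough to show that, for large $n$, the relation lowers the number of copies of the core.

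In comparison, the proof in \cite{Det21}, later adapted in \cite{DKS,Kit25}, rests on the Frohman--Gelca isomorphism \cite{FG00} between the skein algebra of the torus and the symmetric part of the quantum torus. It then runs two eliminations in $\Z^2$, and must avoid the slopes of certain Newton polygons. Witten's conjecture has since been settled in general, so the conclusion for the remaining slopes is also known: see Gunningham--Jordan--Safronov \cite{GJS23}, Belletti--Detcherry \cite{BD25}, Jordan--Romaidis \cite{JR25} and Belletti \cite{Bel26}. These papers prove much more than Theorem \ref{thm:main}, and need more. The simplest of them, \cite{Bel26}, uses Jones--Wenzl idempotents, the colored graph basis of a handlebody, fusion rules and an asymptotic count of colorings. The proof below uses none of these tools, nor any basis theorem for skein modules.

Several of its ideas are borrowed. The relation between the $m^il^j\cdot f$ is also the starting point of \cite{Det21}; we rederive it in one sentence. Pairing a peripheral relation with skeins in a solid torus to get a recurrence is due to Frohman, Gelca and Lofaro \cite{FGL02}. The closest argument to ours is that of Gelca \cite[Theorem 1]{Gel02}, who computed such a recurrence for the colored Kauffman brackets of a knot using the formulas of \cite{FG00}, and noticed that its leading coefficient vanishes only finitely often. Recurrences also drive the finiteness proof of \cite{BD25}. Finally, the leading term of a braid is a standard computation, and induction on degree in a solid torus goes back to \cite{HP93,HP95}. What we add is the observation that this computation applies directly to the monomials $m^il^j$, so that the structure of the skein algebra of the torus is never needed.

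Section \ref{sec:prelim} fixes notation, Section \ref{sec:main} contains the proof, and Section \ref{sec:comments} collects some by-products.

\section{Preliminaries on solid tori and gluing}
\label{sec:prelim}

Let $V=S^1\times D^2$, viewed as a thickened planar annulus in $\RR^3$. We draw links in $V$ as diagrams in that annulus, so that the meridian disks $\{pt\}\times D^2$ project to radial arcs. Let $z$ be the core of $V$ with the blackboard framing, and let $z^n$ consist of $n$ parallel copies of $z$, with $z^0=\emptyset$. We use three immediate consequences of K1 and K2:
\begin{enumerate}
\item A diagram with no crossings and $s$ essential circles is a scalar multiple of $z^s$. Hence the $z^s$ span $S(V)$.
\item Adding a full twist to a band multiplies a link by $-A^{\pm3}$.
\item At a crossing of sign $\varepsilon=\pm1$ in an oriented diagram, the smoothing that respects the orientation has coefficient $A^{\varepsilon}$.
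\end{enumerate}

For an oriented link $L\subset V\smallsetminus z$, let $k(L)$ be its algebraic intersection number with a meridian disk and $\lambda(L)$ its linking number with $z$. These are the coordinates of $[L]$ in the standard basis of
$$H_1(V\smallsetminus z)\simeq H_1(\partial V)\simeq\Z^2.$$
We call $L$ a \emph{closed braid} if it is positively transverse to all the disks $\{pt\}\times D^2$. In that case $k(L)$ is its number of strands. The empty link is a closed braid with no strands.

Now write $E_K(r)=V\cup E_K$, with the meridian disks of $V$ bounded by curves of slope $r$. Taking the union of links defines a bilinear map
$$\langle\ ,\ \rangle:S(V)\times S(E_K)\longrightarrow S(E_K(r)).$$
Let $\gamma_1,\ldots,\gamma_t$ be simple closed curves on $\partial E_K$, framed by this torus, and let $f\in S(E_K)$. By definition, $\gamma_1\cdots\gamma_t\cdot f$ is obtained by adding these curves to $f$ on successive parallel copies of $\partial E_K$, with $\gamma_t$ nearest to $f$. In $E_K(r)$ we can push all these tori into $V$, where they become concentric tori around $z$. Writing $\gamma_1\cdots\gamma_t$ also for the resulting link in $V\smallsetminus z$, we have
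\begin{equation}\label{eq:push}
\langle z^n,\ \gamma_1\cdots\gamma_t\cdot f\rangle=\langle z^n\cup\gamma_1\cdots\gamma_t,\ f\rangle .
\end{equation}

\section{A finiteness theorem for all Dehn-fillings}
\label{sec:main}

We begin with the leading term of a closed braid that surrounds $n$ copies of the core.

\begin{lemma}\label{lem:braid}(Leading terms)
Let $L\subset V\smallsetminus z$ be a closed braid, with any framing. There is a nonzero $u(L)\in\QQ(A)$ such that, for all $n\geqslant0$,
$$z^n\cup L\ \in\ u(L)\,A^{2n\lambda(L)}\,z^{n+k(L)}+\mathrm{Span}\{z^s \mid s<n+k(L)\}.$$
\end{lemma}

\begin{proof}
Choose a closed braid diagram of $z\cup L$. Changing the framing of $L$ multiplies $z^n\cup L$ by a power of $-A^3$ independent of $n$, so we may give $L$ the blackboard framing. Let $w$ be the sum of the signs of the crossings of $L$ with itself. The signs of the crossings between $L$ and $z$ add up to $2\lambda(L)$. Replacing $z$ by $z^n$ thus gives a closed braid diagram with $N=n+k(L)$ strands and writhe $w+2n\lambda(L)$. We may assume that its crossings lie on distinct radial arcs.

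Resolve all crossings by K1. The state in which every smoothing respects the orientation contributes $A^{w+2n\lambda(L)}z^N$. In any other state, some crossing is replaced by a cap and a cup, and the radial arc passing between them meets the state in only $N-2$ points. Every essential circle meets that arc, so the state is a multiple of some $z^s$ with $s\leqslant N-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The skein module of $E_K(\infty)=S^3$ is spanned by the empty link, so assume $r\neq\infty$. Let $f_1,\ldots,f_g$ generate $S(E_K)$ over $\QQ(A)[m]$. By general position, links in $E_K(r)$ can be pushed off $V$. Hence $S(E_K(r))$ is spanned by the elements $\langle\emptyset,m^i\cdot f_t\rangle=\langle m^i,f_t\rangle$, and therefore by the $\langle z^n,f_t\rangle$. It suffices to fix $f\in S(E_K)$ and prove that the vectors
$$v_n=\langle z^n,f\rangle,\qquad n\geqslant0,$$
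span a finite dimensional space.

Let $l\subset\partial E_K$ be an essential simple closed curve whose slope is neither $\infty$ nor $r$. The $g+1$ elements $f,\,l\cdot f,\ldots,\,l^g\cdot f$ lie in a module with $g$ generators over the domain $\QQ(A)[m]$, so they are linearly dependent over it. That is,
\begin{equation}\label{eq:relation}
\sum_{(i,j)\in I}c_{ij}\,m^il^j\cdot f=0
\end{equation}
for some finite nonempty set $I\subset\Z_{\geqslant0}^2$ and nonzero scalars $c_{ij}\in\QQ(A)$.

Draw $m$ and $l$ as straight curves on $\partial V=S^1\times S^1$. Neither has slope $r$, so both are transverse to the meridian disks of $V$, and we orient them to cross these disks positively. Then each link $m^il^j\subset V\smallsetminus z$ is a closed braid. Let $k_{ij}$, $\lambda_{ij}$ and $u_{ij}$ be the values of $k$, $\lambda$ and $u$ on it. The pair $(k_{ij},\lambda_{ij})$ gives the coordinates of $i[m]+j[l]$. Since $[m]$ and $[l]$ are linearly independent in $H_1(\partial V)$, these pairs are all distinct. So, if $D$ is the maximum of $k_{ij}$ over $I$, the Laurent polynomial
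$$Q(X)=\sum_{(i,j)\in I,\ k_{ij}=D}c_{ij}\,u_{ij}\,X^{\lambda_{ij}}\ \in\ \QQ(A)[X^{\pm1}]$$
is nonzero, as its terms have distinct exponents.

Pair Equation \eqref{eq:relation} with $z^n$. By Equation \eqref{eq:push} and Lemma \ref{lem:braid}, we get
\begin{equation}\label{eq:recurrence}
Q(A^{2n})\,v_{n+D}\ \in\ \mathrm{Span}\{v_s\mid s<n+D\}\qquad\textrm{for all } n\geqslant0.
\end{equation}
The elements $A^{2n}$ of the field $\QQ(A)$ are pairwise distinct, so only finitely many of them are roots of $Q$. Thus all but finitely many of the $v_s$ are linear combinations of earlier ones, and their span is finite dimensional.
\end{proof}

\section{Comments and extensions}
\label{sec:comments}

The following remarks are not needed for the proof.

\medskip\noindent
1) We only used the sphere $S^3$ to deal with $r=\infty$. Theorem \ref{thm:main} holds for any compact oriented $3$-manifold whose boundary is a torus, and any essential simple closed curve $m$ on that torus. Indeed, if $m$ has slope $r$, then it bounds a disk in $V$. In that case $\langle m^i,f_t\rangle=(-A^2-A^{-2})^i\langle\emptyset,f_t\rangle$, and the $g$ generators already span the skein module of the filling.

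\medskip\noindent
2) The proof gives a bound that is linear in the slope. Let $l$ be the longitude, and let the slope $p/q$, in lowest terms, be that of $p[m]+q[l]$. For each of the generators $f_1,\ldots,f_g$, fix a relation \eqref{eq:relation} with $j\leqslant g$. Let $a$ be the largest exponent of $m$ in these relations.

\begin{corollary}
For every $p/q\notin\{0,\infty\}$,
$$\dim S(E_K(p/q))\leqslant g\,\big(a|q|+g|p|+g\big).$$
\end{corollary}

\begin{proof}
Fix a generator. By \eqref{eq:recurrence}, the span of the $v_n$ has dimension at most $D$ plus the number of nonzero roots of $Q$. Here $k_{ij}=i|q|+j|p|$, so $D\leqslant a|q|+g|p|$. The integer solutions of $k_{ij}=D$ form an arithmetic progression of step $(|p|,-|q|)$, of which at most $g+1$ consecutive terms satisfy $0\leqslant j\leqslant g$. As $(i,j)\mapsto(k_{ij},\lambda_{ij})$ extends to an automorphism of $\Z^2$, it sends this step to $(0,\pm1)$. So $Q$ is a power of $X$ times a polynomial of degree at most $g$.
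\end{proof}

\noindent
3) The argument is valid over any field, provided that $A$ is nonzero and not a root of unity. Even the last condition is unnecessary when $Q$ has a single term. For a fixed relation \eqref{eq:relation} with $l$ the longitude, this happens for all but finitely many slopes, since the numbers $i|q|+j|p|$, for $(i,j)\in I$, are then distinct. The remaining slopes play the role of those excluded in \cite{Det21}. Over $\QQ(A)$ they cost only finitely many extra generators, at most one for each root of $Q$.

\medskip\noindent
4) As an example in which $Q$ has two terms, take $K$ to be the unknot and $r=0$, so that $E_K(0)=S^1\times S^2$ is the double of $V$. Identify $m$ with $S^1\times\{1\}\subset\partial V$, and choose $l$ with $k(l)=\lambda(l)=1$. Then $u(m)=1$ and $u(l)=-A^3$. In $E_K$, which is the mirror image of $V$, we have $(l+A^{-3}m)\cdot\emptyset=0$. Hence $D=1$ and
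$$Q(A^{2n})=A^{-3}(1-A^{2n+6}).$$
So $(1-A^{2s+4})v_s$ is a combination of earlier vectors for every $s\geqslant1$, and the empty link spans $S(S^1\times S^2)$. The factors $1-A^{2s+4}$ agree with the torsion that Hoste and Przytycki \cite{HP95} found over $\Z[A^{\pm1}]$.

\end{document}
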